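\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Phase}{\mbox{\tt Phase}}
\newcommand{\Launch}{\mbox{\tt Launch}}
\newcommand{\Sweep}{\mbox{\tt Sweep}}
\newcommand{\Proof}{\par\noindent{\bf Proof:~}}
\newcommand{\QED}{\quad\rule{4pt}{8pt}\par\medskip}

\begin{document}

\title{Randomized Canadian Travellers in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the {\em $k$-Canadian Traveller Problem}, a traveller has to walk from $s$
to $t$ in a known weighted undirected graph in which up to $k$ unknown edges
have failed. A failure is revealed only at the endpoints of the edge.
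The best deterministic competitive ratio is $2k+1$, and no randomized
strategy has ratio below $k+1$. For general graphs, randomization was known to
improve on $2k+1$ by an $o(1)$ factor in polynomial time, and to give
$(1+\sqrt{2}/2)k+O(1)\approx 1.707k$ in pseudo-polynomial time.

We first consider a traveller who is given an upper bound $\tau$ on the
surviving $s-t$ distance, and present a strategy of expected cost at most
$(3k/2+1)\tau$. We then remove this assumption and obtain a polynomial-time
randomized strategy with competitive ratio $1.681k+1.137$ on all undirected
graphs. Hence the coefficient of $k$ can be brought below $2$ in polynomial
time, and also below the best pseudo-polynomial bound.
The main tool is the one-edge bypass that underlies fault tolerant
approximate BFS structures. Applied in a ball around $t$, it lets the traveller
find a second failure cheaply whenever the first one is not a bridge of the
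ball. Bridges are handled by coin flips.
\end{abstract}

\section{Introduction}

\paragraph{Background and Motivation.}
A fault tolerant structure guarantees that a short route survives the failure
of some edges. A traveller who does not know which edges have failed still has
to find that route. The {\em Canadian Traveller Problem}
\cite{PY91,BS91} measures the price of this search.

Formally, the traveller knows an undirected graph $G=(V,E)$ with positive edge
weights $w$, a source $s$ and a target $t\neq s$. An adversary fixes a set
$F\subseteq E$ of at most $k$ {\em faults}, such that $s$ and $t$ remain
connected in $G\setminus F$. The traveller starts at $s$, cannot cross a fault,
and learns whether an edge is faulty upon visiting one of its endpoints.
The {\em cost} is the total distance walked until $t$ is reached.
Let $\OPT=\dist(s,t,G\setminus F)$. A randomized strategy has
{\em competitive ratio} $c$ if its expected cost is at most $c\cdot\OPT$ for
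every $G$ and $F$. As usual, $F$ does not depend on the random choices.

The natural strategy follows a shortest path that avoids the known faults,
and returns to $s$ whenever it is stopped. It pays up to $2\cdot\OPT$ per
fault. Westphal \cite{We08} showed that the resulting ratio $2k+1$ is optimal
for deterministic strategies, and that randomized strategies have ratio at
least $k+1$. The question since then has been how much randomization helps in
general graphs. Demaine, Huang, Liao and Sadakane \cite{DHLS21} gave a
polynomial-time strategy that improves on $2k+1$ by an $o(1)$ factor, and a
bound of $(1+\sqrt2/2)k+O(1)\approx1.707k$ in pseudo-polynomial time.
To our knowledge, no better bound has appeared, and no polynomial-time strategy
was known with a coefficient of $k$ below $2$.

We show (in Sec.~\ref{sec:unknown}) that there is a polynomial-time strategy
with ratio
$$1.681k+1.137$$
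on every undirected graph. It does not need to know $k$, and it beats $2k+1$
already for $k=1$. Its building block (Sec.~\ref{sec:known}) is a strategy
that, given a bound $\tau\geq\OPT$, has expected cost at most $(3k/2+1)\tau$.
We do not determine the optimal coefficient of $k$, which is now known to lie
between $1$ and $1.681$.

Our starting point is an idea of Parter and Peleg \cite{PP14}. To survive the
failure of an edge of a BFS tree with stretch $3$, they keep a single new edge
of the replacement path, namely the one that enters the detached subtree, and
use tree paths for everything else. The length of this bypass is controlled by
the {\em depth} of the tree. We apply the idea to a shortest path tree of a
small ball around $t$. There the bypass is much shorter than a trip from $s$,
so a traveller who has just been stopped can try it at little cost.

\paragraph{Related work.}
A second deterministic strategy with ratio $2k+1$ appears in \cite{XHSZZ09}.
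The randomized ratio $k+1$ is attained on graphs formed by internally disjoint
$s-t$ paths \cite{BW15,SS19}. On general graphs, memoryless randomized
strategies cannot improve the coefficient $2$ \cite{BHRT18}.
Better deterministic ratios are known for graphs with small maximum
$(s,t)$-cuts \cite{BS23}, unit-weighted outerplanar graphs \cite{BBC24} and
unit-weighted grids \cite{BCMPS26}.

The closest work is \cite{DHLS21}, from which we take the idea of trying
near-shortest paths in a random order guided by a tree. There the tree is an
implicit representation of the paths. Here it is the bridge tree of the ball,
which changes as faults are found.
Repairing a shortest path tree with one non-tree edge was studied before
\cite{PP14} under the name of {\em swap edges} \cite{NPW03}.
Randomly shifted geometric thresholds are a standard device in online search,
cf.~\cite{KRT96}. The proofs below are self-contained.

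\paragraph{Preliminaries.}
Our strategies take notice of a fault only when it stops the traveller. The
fault is then {\em found}, and it is added to a set $K\subseteq F$, initially
empty. Every procedure halts as soon as the traveller reaches $t$. Let
$$d(u,v)=\dist(u,v,G\setminus K) \quad\mbox{and}\quad h(v)=d(v,t).$$
We call $h(v)$ the {\em height} of $v$. Both quantities refer to the current
$K$. They never decrease, and they never exceed the corresponding distances in
$G\setminus F$. For a fault $e$, let $u_e$ be an endpoint of $e$ closest to $s$
in $G\setminus F$, and let
$$\ell(e)=\dist(s,u_e,G\setminus F).$$
This number is used only in the analysis, and it does not depend on the
execution. Unspecified ties are broken by a fixed rule.
A {\em block} of a graph is a connected component of what remains after
deleting all bridges. A block has no bridges of its own, and a simple path
between two vertices of a block stays in the block.

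\section{Travelling with a Known Distance Bound}
\label{sec:known}

The goal of this section is the next theorem.

\begin{theorem}
\label{thm:known}
There is a polynomial-time randomized strategy that, given a number
$\tau\geq\OPT$, reaches $t$ with expected cost at most $(3k/2+1)\tau$.
\end{theorem}

Here is the intuition. Consider a ball of radius $r=\tau/4$ around $t$, and a
trip along a route of length at most $\tau$.
If the trip is stopped before the ball, it costs at most $2(\tau-r)=3\tau/2$.
If it is stopped inside the ball at an edge that is not a bridge of the ball,
then a bypass of length about $2r$ is available. Trying it either leads to $t$
or reveals a second fault, and the two faults cost $2\tau+4r=3\tau$ together.
Only a faulty bridge costs the full $2\tau$. However, the last part of the
optimal path does not lie behind a faulty bridge. If the parts of the ball are
examined in random order, then with probability $1/2$ the traveller succeeds
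before getting to that bridge. The difficulty is that new bridges keep
appearing as faults are found, and each fault must be put at risk by only one
coin.

We describe a procedure $\Phase(\tau,r)$ for general parameters
$$0<r\leq\tau/4, \qquad \rho=\tau-r .$$
It is started with the traveller at $s$ and with $d(s,t)>\rho$. It may also be
run when $\tau<\OPT$, which is needed in Sec.~\ref{sec:unknown}.

\subsection{The ball and its bypasses}

The {\em ball} $B$ is the graph with vertex set $\{v \mid h(v)\leq r\}$ and
edge set
$$\{uv\in E\setminus K ~\mid~ h(u)+w(uv)+h(v)\leq 2r\}.$$
By the triangle inequality, both endpoints of such an edge have height at most
$r$. A vertex $v$ is {\em exposed} if $d(s,v)\leq\rho$. For a vertex $a$, let
$$L(a) ~=~ h(a)+\min\{d(s,y)+w(ya) ~\mid~ y \mbox{ is exposed and }
ya\in E\setminus K\}.$$
The {\em approach} of $a$ is a shortest $s-y$ path in $G\setminus K$ followed by
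$ya$, for a minimizing $y$. The {\em climb} of $a$ is a shortest $a-t$ path in
$G\setminus K$. Together they form the {\em route} of $a$, of length $L(a)$.
Call $a$ a {\em terminal} if $h(a)\leq r$ and $L(a)\leq\tau$.
The {\em best} terminal of a set minimizes $L(a)$ and, subject to that, $h(a)$.

\begin{observation}
\label{obs:basic}
The following hold throughout a phase.
\begin{description}
\item{(a)} $B$ only loses vertices and edges. It contains every path of
$G\setminus K$ that ends at $t$ and has length at most $r$, so it is connected.
\item{(b)} The sets of exposed vertices and of terminals only shrink. Every
exposed vertex of $B$ is a terminal, and every route is longer than $\rho$.
\item{(c)} If there are no terminals, then $d(s,t)>\tau$.
\item{(d)} If $\OPT\leq\tau$, then some vertex $a^*$ is a terminal at all times
and satisfies $\dist(a^*,t,G\setminus F)\leq r$.
\end{description}
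\end{observation}
\Proof
Monotonicity holds because distances only grow. If a path to $t$ of length at
most $r$ traverses $uv$ from $u$ to $v$, then $h(u)\leq r$ and
$w(uv)+h(v)\leq r$, which gives (a). An exposed vertex $v$ of $B$ differs from
$s$, as $h(s)>\rho\geq r$. Its predecessor on a shortest path from $s$ is
exposed, so $L(v)\leq\rho+r=\tau$. A route has length at least $d(s,t)>\rho$.
This gives (b).

Let $P$ be an $s-t$ path in $G\setminus K$ of length at most $\tau$, and let $a$
be its first vertex at distance more than $\rho$ from $s$ along $P$. The
predecessor of $a$ is exposed and the rest of $P$ is shorter than $r$, so $a$ is
a terminal. This gives (c). Taking for $P$ a shortest $s-t$ path in
$G\setminus F$ gives (d).
\QED

Every block $C$ of $B$ has a vertex $z_C$ through which all paths of $B$ from
$C$ to $t$ pass. It is either $t$ or an endpoint of the bridge that leads from
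$C$ towards $t$. The next lemma is our version of the single-edge repair of
\cite{PP14}.

\begin{lemma}
\label{lem:bypass}
Let $C$ be a block of $B$ at some moment, and let $h^\circ$ denote the heights
at that moment. Then $\dist(v,z_C,C)=h^\circ(v)-h^\circ(z_C)$ for every
$v\in C$. Moreover, for every edge $e$ of $C$ and every endpoint $x$ of $e$,
there is an $x-z_C$ path in $C\setminus\{e\}$ of length at most
$2r-h^\circ(x)-h^\circ(z_C)$.
\end{lemma}
\Proof
A shortest $v-t$ path lies in $B$ and passes through $z_C$, and its part up to
$z_C$ lies in $C$. This gives the first statement.
Let $T$ be a shortest path tree of $C$ rooted at $z_C$. If $e$ is not the edge
from $x$ to its parent, take the tree path from $x$. Its length is
$h^\circ(x)-h^\circ(z_C)$, which suffices since $h^\circ(x)\leq r$.
Otherwise, as $e$ is not a bridge of $C$, there is an edge $yy'\neq e$ of $C$
with $y$ in the subtree of $x$ and $y'$ outside it. Go down the tree from $x$ to
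$y$, cross to $y'$, and go up the tree to $z_C$. This path avoids $e$ and has
length
$$h^\circ(y)-h^\circ(x)+w(yy')+h^\circ(y')-h^\circ(z_C)
~\leq~ 2r-h^\circ(x)-h^\circ(z_C),$$
because $yy'$ was an edge of $B$.
\QED
We call this path the {\em bypass} of $e$ from $x$ in $C$.

\subsection{A single phase}

\paragraph{Algorithm Description.}
During the phase, some bridges of $B$ are declared to be {\em gates}. The
endpoint $y$ of a gate that is farther from $t$ is called a {\em root}, and
$W(y)$ denotes the set of vertices that the gate separates from $t$ in $B$ when
it is declared. The target is also a root, with $W(t)=V$. Since $B$ only
shrinks, at all later times
\begin{equation}
\label{eq:gate}
\mbox{a path of $B$ can enter or leave $W(y)$ only through the gate of $y$.}
\end{equation}
The {\em sections} are the connected components of $B$ without the gates.
By (\ref{eq:gate}), each section contains exactly one root, and the climb of
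each of its vertices stays in the section until it reaches this root. Hence when
$B$ shrinks, a section may shrink or become empty, but it does not fall apart.

Procedure $\Phase(\tau,r)$ keeps a list of sections, initially consisting of $B$
alone. While the list is nonempty, it lets $X$ be the first section and $z$ its
root, and does the following.
\begin{description}
\item{(S1)} If $X$ has no terminal, remove it from the list. It is now
{\em finished}.
\item{(S2)} Otherwise, let $a$ be the best terminal of $X$. Let
$q_1,\ldots,q_m$ be the bridges of $B$ on the climb of $a$ between $z$ and $a$,
numbered starting from $z$. If $m=0$, execute $\Launch(a)$.
\item{(S3)} If $m\geq1$, {\em split} $X$ by declaring $q_1,\ldots,q_m$ to be
gates. This creates sections $X_0,\ldots,X_m$ with roots $z_0=z,z_1,\ldots,z_m$,
where $a\in X_m$ and $z_i$ is an endpoint of $q_i$ for $i\geq 1$.
Flip a fair coin, and replace $X$ in the list by
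$$X_m,\ldots,X_1,X_0 ~\mbox{ on heads}, \qquad
X_0,X_1,\ldots,X_m ~\mbox{ on tails}.$$
On heads, also record for each $i<m$ the block $C_i$ of $B$ that contains $z_i$,
together with the current heights. This recorded copy is {\em guarded} until
$X_i$ becomes first in the list. It is {\em clean} as long as none of its edges
is in $K$.
\end{description}
The traveller moves only in the following two procedures.

\medskip\noindent
{\bf Procedure} $\Sweep(v)$, executed while standing at $v$.
As long as $h(v)\leq r$, make an {\em attempt}: follow a shortest $v-t$ path of
$G\setminus K$ until stopped by a fault, and then walk back to $v$, executing
$\Sweep(v')$ at every visited vertex $v'\neq v$ of this path.

\medskip\noindent
{\bf Procedure} $\Launch(a)$, executed while standing at $s$.
\begin{description}
\item{(L1)} Follow the route of $a$ until stopped, at a vertex $x$, by a fault
$e$. This is the {\em first fault} of the launch.
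\item{(L2)} If $e$ lies in a guarded block that was clean until now, let $C$ be
that block. If $e$ lies on the climb and inside $X$, let $C$ be the block of $B$
that contained $z$ just before $e$ was found. In both cases, follow the bypass
of $e$ from $x$ in $C$, execute $\Sweep(z_C)$ if $z_C$ is reached, and walk back
to $x$. In all other cases skip this step.
\item{(L3)} Walk back to $s$ along the route. If $e$ lies on the climb, execute
$\Sweep(v)$ at every visited vertex $v$ of the climb on the way.
\end{description}

Every launch and every attempt finds a new fault or reaches $t$, and every split
creates a new gate. So a phase takes polynomial time. By
Obs.~\ref{obs:basic}(c), it ends either at $t$, or at $s$ with $d(s,t)>\tau$.
By Obs.~\ref{obs:basic}(d), it ends at $t$ if $\OPT\leq\tau$.

\paragraph{Structural properties.}
We first determine where a launch can be stopped.

\begin{claim}
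\label{cl:structure}
Let $a$, $X$ and $z$ be as in step (S2).
\begin{description}
\item{(a)} No vertex of the climb from $a$ to $z$ is exposed. In particular, no
endpoint of a gate is exposed.
\item{(b)} If $C_i$ is guarded, then all sections ahead of $X_i$ in the list lie
in $W(z_{i+1})$, and the climb of $a$ passes through $z_{i+1}$ and $z_i$.
For every root $y$, the block $C_i$ is contained in $W(y)$ or disjoint from it.
\item{(c)} Every edge of the climb after $z$ is a gate, or lies in a finished
section, or lies in a guarded block.
\end{description}
\end{claim}
\Proof
(a) The root $z$ is not exposed. For $z=t$ this holds since $d(s,t)>\rho$, and
for other roots by induction on the splits. Suppose that a vertex $v\neq z$ on
this part of the climb is exposed, and let $v'\in X$ be its successor. Then
$$L(v') ~\leq~ d(s,v)+w(vv')+h(v') ~=~ d(s,v)+h(v) ~\leq~ L(a)$$
and $h(v')<h(a)$. So $v'$ is a better terminal than $a$, a contradiction.

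(b) The sections ahead of $X_i$ are parts of $X_{i+1},\ldots,X_m$, and the first
statement follows by (\ref{eq:gate}). If $y=t$, the second statement is trivial.
If the gate of $y$ already existed when $C_i$ was recorded, it was a bridge and
hence not in $C_i$, so $C_i$ lies on one side of it. If it was declared later,
then $W(y)\subseteq W(z_{i+1})$, which is disjoint from $C_i$.

(c) Suppose the climb uses an edge of a section $Y\neq X$ that is still in the
list. Consider the split that separated $X$ from $Y$. As $Y$ has not been first
since then, $Y$ is some $X_i$ of this split, and $X$ is part of some $X_j$ placed
ahead of it. The climb passes through $Y$, so $i<j$. Hence the coin showed heads
and $C_i$ is guarded. The climb crosses $X_i$ from an endpoint of $q_{i+1}$ to
$z_i$. Both vertices belong to $C_i$, so this part of the climb lies in $C_i$.
\QED

Accordingly, a launch that returns to $s$ is of one of four types, determined by
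its first fault $e$.
\begin{description}
\item{\em Outer:} $e$ is on the approach.
\item{\em Paired:} $e$ is on the climb, inside $X$ or in a guarded block that
was clean.
\item{\em Stray:} $e$ is on the climb, in a guarded block that was not clean.
\item{\em Lone:} $e$ is on the climb, and is a gate or lies in a finished
section.
\end{description}
Whenever a bypass is completed in (L2), the part of the climb after $z_C$ still
avoids $K$, so $h(z_C)\leq r$ and $\Sweep(z_C)$ makes at least one attempt.
Hence a launch that follows a bypass and returns to $s$ finds a
{\em second fault}, either on the bypass or in this attempt.

Call a fault {\em remote} if it is found on an approach, or on a bypass that
starts from an approach. The purpose of the sweeps is the following property.

\begin{lemma}
\label{lem:exit}
Let $y\neq t$ be a root such that $X\subseteq W(y)$ when a launch begins.
Suppose the launch finds a fault $g$ that is not remote and has an endpoint
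outside $W(y)$. Then the launch either reaches $t$ or ends with $h(y)>r$.
\end{lemma}
\Proof
Assume that $t$ is not reached. A call $\Sweep(v)$ ends with $h(v)>r$, so we are
done if the traveller visits $y$ while climbing. Otherwise the visited part of
the climb lies in $W(y)$. If the first fault is on the climb, then it lies in
$W(y)$ too, and so does its bypass. Thus $g$ is found within a chain of nested
sweeps. The outermost one is called at a vertex $v$ that is either a visited
vertex of the climb or the end $z_C$ of a bypass.

If $v\in W(y)$, then by (\ref{eq:gate}) one of the attempts in the chain visits
$y$, since attempts walk in $B$. Hence $\Sweep(y)$ is executed.
If $v\notin W(y)$, then $v=z_C$ is a root that comes after $y$ on the climb.
So $y\in W(v)$, and $h(v)>r$ implies $h(y)>r$ by (\ref{eq:gate}).
\QED

\begin{lemma}
\label{lem:sponsor}
To every stray launch one can assign a fault, its {\em sponsor}, that was found
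on the bypass of an earlier outer launch, inside the guarded block in which the
stray launch is stopped. Different stray launches have different sponsors.
\end{lemma}
\Proof
Let $C_i$ be a guarded block. If a launch ends with $h(z_{i+1})>r$, then by
Cl.~\ref{cl:structure}(b) all sections ahead of $X_i$ are empty, and $C_i$ stops
being guarded before the next launch. By Lemma~\ref{lem:exit} with $y=z_{i+1}$,
this happens whenever a non-remote fault is found in $C_i$. In particular, at
most one stray launch is stopped in $C_i$.

Suppose there is one, and consider the earlier launch in which $C_i$ stopped
being clean. All faults it found in $C_i$ were remote, so it was an outer launch
whose first fault was in $C_i$. It therefore followed a bypass in $C_i$. It did
not reach $z_i$, as otherwise $\Sweep(z_i)$ would have left $h(z_{i+1})>r$. So it
was stopped on the bypass by a second fault, which we take as the sponsor.
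This fault is used only for the recorded block in which that bypass was
followed.
\QED

\paragraph{Cost analysis.}
Let
$$\varphi=\tau+2r, \qquad \eta(e)=\max\{0,\rho-\ell(e)\}, \qquad
\psi(e)=\varphi-2\eta(e).$$
Since $r\leq\tau/4$, we have $6r\leq\varphi\leq2\rho$, and therefore
$\psi(e)\leq\min\{\varphi,2\ell(e)\}$. At all times in the phase,
\begin{equation}
\label{eq:height}
h(u_e) ~\geq~ d(s,t)-d(s,u_e) ~>~ \rho-\ell(e), \qquad\mbox{so}\qquad
h(u_e)\geq\eta(e).
\end{equation}
Hence if $e$ stops the traveller on a path to $t$ in $G\setminus K$, the
unwalked part of that path has length at least $\eta(e)$.

\begin{lemma}
\label{lem:charges}
The faults found in a phase can be given charges as follows, so that the cost of
the phase is at most the sum of the charges, plus $\tau$ if $t$ is reached.
\begin{description}
\item{(C1)} Each fault $e$ found in the launch that reaches $t$ is charged $4r$.
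Here $4r\leq\min\{\varphi,2\ell(e)\}$.
\item{(C2)} The first fault $e$ of an outer launch is charged $2\ell(e)$. Here
$\ell(e)\leq\rho$.
\item{(C3)} The first fault $e$ of a lone launch, found at $x$, is charged
$2(\tau-h(x))$, where $h$ is taken just before $e$ is found. Here
$\rho<\ell(e)\leq\tau$.
\item{(C4)} Every other fault $e$ is charged at most $\psi(e)$. If it is found
on the bypass of an outer launch and is not a sponsor, it is charged at most
$4r$.
\end{description}
Moreover, let $L$ be the length of the route of a launch. A paired, stray or
lone launch costs at least $2(\tau-L)$ less than the amount collected for it.
The launch that reaches $t$ costs at most $L$ plus its charges.
\end{lemma}
\Proof
Consider first the launches that return to $s$. An attempt that is stopped by
$g$ costs at most $2(r-\eta(g))\leq\psi(g)$, not counting the sweeps nested in
it. Unless $g$ is a second fault, charge this amount to $g$. It remains to pay
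for the route, the bypass, and the attempt that finds a second fault.
Let $e$ be the first fault, found at $x$, and let $e'$ be the second one, if any.
In the computations for a launch, $h$ is taken just before $e$ is found.

Suppose $e'$ is found on a bypass in $C$. By Lemma~\ref{lem:bypass}, the
unwalked part of the bypass has length at least
$h^\circ(u_{e'})-h^\circ(z_C)$. So, by (\ref{eq:height}),
\begin{equation}
\label{eq:walked}
\mbox{the walked part of the bypass has length at most } 2r-\eta(e').
\end{equation}

{\em Outer launch.} The traveller reached $x$ along a fault-free path of length
$d(s,x)\leq\rho$. The other endpoint $x'$ of $e$ satisfies $d(s,x')>d(s,x)$.
Indeed, either $x'$ follows $x$ on a shortest path from $s$, or $x'=a$, which is
not exposed by Cl.~\ref{cl:structure}(a). Hence $\ell(e)=d(s,x)\leq\rho$, and
the charge $2\ell(e)$ pays for the route.
If $e'$ is found on the bypass, charge it $4r-2\eta(e')$, which suffices by
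(\ref{eq:walked}). If $e'$ becomes a sponsor, charge it an additional
$\tau-2r$, for a total of $\psi(e')$.
If $e'$ is found in the first attempt from $z_C$, charge it for the bypass and
the attempt, namely, at most $4r+2(r-\eta(e'))\leq\psi(e')$.

{\em Paired launch.} The walk to $x$ has length $L-h(x)$. We claim that the
whole walk up to $e'$ has length at most
$$L+2r-\eta(e)-\eta(e').$$
If $e'$ is on the bypass, this follows from $h(x)\geq\eta(e)$ and
(\ref{eq:walked}). Otherwise, the length is at most
\begin{eqnarray*}
\lefteqn{\bigl(L-h(x)\bigr)+\bigl(2r-h^\circ(x)\bigr)
+\bigl(h(z_C)-\eta(e')\bigr)}\\
&\leq& L+2r-\bigl(w(e)+h^\circ(x)\bigr)-\eta(e'),
\end{eqnarray*}
since $e$ lies on the climb between $x$ and $z_C$. The claim follows from
$w(e)+h^\circ(x)\geq h^\circ(u_e)\geq\eta(e)$. Doubling it gives
$\psi(e)+\psi(e')-2(\tau-L)$. Charge $\psi(e)$ to $e$ and $\psi(e')$ to $e'$.

{\em Stray launch.} The route costs
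$$2(L-h(x)) ~\leq~ \psi(e)+(\tau-2r)-2(\tau-L).$$
Charge $\psi(e)$ to $e$, and collect $\tau-2r$ from the sponsor.

{\em Lone launch.} The route costs $2(L-h(x))=2(\tau-h(x))-2(\tau-L)$.
The traveller reached $x$ along a fault-free walk of length at most $\tau$, so
$\ell(e)\leq\tau$. No endpoint of $e$ is exposed. For a gate this is
Cl.~\ref{cl:structure}(a). For an edge of a finished section it holds because
such a section has no terminals, by Obs.~\ref{obs:basic}(b).
Hence $\ell(e)>\rho$.

Finally, consider the launch that reaches $t$, and let $n'$ be the number of
faults it finds. If $n'=0$, it costs at most $L$. Otherwise, step (L1) costs at
most $L$, and the approach is not retraced. The traveller spends at most $r$ on
retracing the climb, at most $r$ on the successful attempt, and at most
$2r(n'-1)$ on the other attempts. The bypass costs at most $2r$ if $n'=1$, and at
most $4r$ in general. In both cases the total is at most $L+4rn'$.
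Each of these faults $g$ was an edge of $B$ during the phase. This includes a
first fault on the approach, since the launch would have returned to $s$ had it
not been in a guarded block. So $h(u_g)\leq r$ at some time, and
(\ref{eq:height}) gives $\ell(g)>\rho-r\geq2r$.
\QED

All charges are at most $2\tau$, and only those of type (C3) may exceed
$2\rho$. We now bring in the coins.
Fix a fault $e$ and a vertex $a$. The {\em decisive split} for $(e,a)$ is the
split, if there is one, such that
\begin{itemize}
\item the section being split contains both the edge $e$ and the vertex $a$, and
$a$ is a terminal, and
\item the split makes $e$ a gate, or puts $e$ and $a$ in different sections.
\end{itemize}
There is at most one such split in a phase, and whether a split is decisive is
determined before its coin is flipped. Call the outcome {\em bad} if $e$ becomes
a gate and the coin shows heads, or if the section of $e$ is placed ahead of the
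section of $a$. Otherwise call it {\em good}. Each outcome has conditional
probability $1/2$.

\begin{lemma}
\label{lem:race}
Suppose $e$ is the first fault of a lone launch, and $a$ is a terminal when this
launch begins. Then the decisive split for $(e,a)$ has taken place, and either
its outcome was bad, or it made $e$ a gate and the coin showed tails.
\end{lemma}
\Proof
Up to the launch, $e$ is an edge of $B$ and $a$ is a terminal. They start in the
same section, and a section that contains $a$ is never finished. Since $e$ is
now a gate or in a finished section, the decisive split has taken place.
Suppose it placed the section of $a$ ahead of the section $Y$ of $e$. Then the
section containing $a$ has been ahead of $Y$ ever since, so $Y$ has been neither
split nor finished. This contradicts the launch being lone.
\QED

\begin{lemma}
\label{lem:final}
Suppose $\OPT\leq\tau$, and let $e$ be a fault not found before the phase. If
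$\ell(e)\leq\rho$, its charge is at most $2\ell(e)$. If $\ell(e)>\rho$, its
expected charge is at most $\varphi$.
\end{lemma}
\Proof
The first statement is immediate from Lemma~\ref{lem:charges}. Let
$\ell(e)>\rho$. Then $e$ is never found on an approach, since an endpoint of such
a fault is reached along a fault-free path of length at most $\rho$.
Take $a^*$ from Obs.~\ref{obs:basic}(d), and let $P^*$ be an $a^*-t$ path in
$G\setminus F$ of length at most $r$. It lies in $B$ at all times.

If there is no decisive split for $(e,a^*)$, then by Lemma~\ref{lem:race} the
charge of $e$ is at most $\varphi$. After a bad outcome it is at most
$2\tau=\varphi+(\tau-2r)$. We show that after a good outcome it is at most
$4r=\varphi-(\tau-2r)$, which proves the lemma.
Let $X_j$ be the section of the decisive split that contains $a^*$. From then on,
the first section of the list is always part of $X_j$ or of a section placed
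ahead of it.

Case 1: the coin showed tails. Then $e$ lies in $X_i$ or equals $q_i$, for some
$i>j$. In the case $e=q_i$, the inequality holds because $P^*$ avoids $e$.
All later climbs start outside $W(z_{j+1})$. By (\ref{eq:gate}) and
Cl.~\ref{cl:structure}(b), no later climb, bypass or attempt enters
$W(z_{j+1})$ or tries to cross $q_{j+1}$. So $e$ is never found.

Case 2: the coin showed heads. Then $e$ lies in $X_i$ for some $i<j$, so it is
outside $W(z_j)$, while the first section stays inside $W(z_j)$. The root $z_j$
lies on $P^*$, so $h(z_j)\leq r$ at all times. By Lemma~\ref{lem:exit}, a launch
that finds a non-remote fault outside $W(z_j)$ reaches $t$. Hence $e$ can only be
found in the launch that reaches $t$, or on the bypass of an outer launch. In the
second case it is not a sponsor, because a launch stopped on its climb in the
same block would reach $t$ and thus would not be stray. In both cases its charge
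is at most $4r$.
\QED

\par\noindent{\bf Proof of Thm.~\ref{thm:known}:~}
Set $r=\tau/4$, so that $\varphi=2\rho=3\tau/2$. As long as $d(s,t)\leq\rho$,
follow a shortest $s-t$ path of $G\setminus K$, and return to $s$ if stopped.
This costs at most $3\tau/2$ per fault, plus at most $\rho$ if $t$ is reached.
Once $d(s,t)>\rho$, run $\Phase(\tau,r)$. By Lemmas \ref{lem:charges} and
\ref{lem:final}, its expected cost is at most $3\tau/2$ per remaining fault, plus
$\tau$.
\QED

\section{Upper Bound for an Unknown Distance}
\label{sec:unknown}

We now prove our main result.

\begin{theorem}
\label{thm:main}
There is a polynomial-time randomized strategy for the $k$-Canadian Traveller
Problem whose competitive ratio is at most $1.681k+1.137$ on every undirected
graph with positive edge weights.
\end{theorem}

\paragraph{Overview.}
The strategy runs phases whose thresholds $\tau$ are taken from a randomly
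shifted geometric sequence. The first threshold that is at least $\OPT$ is
covered by Lemma~\ref{lem:final}. In the phase before it, there is no vertex
$a^*$, and every faulty bridge may be found. Charging each of them twice the
threshold does not suffice to get below $1.707k$.

The remedy is that a fault $e$ could have been reached at cost $2\ell(e)$, by a
launch from a suitable terminal $a_e$. We let $a_e$ play the role of $a^*$, and
show that $e$ has to pay more than $2\ell(e)$ with probability at most $1/2$.
This is where it matters that every split follows the {\em best} terminal of the
section. Since $\ell(e)$ does not depend on the shift, we can then average over
the shift for each fault separately.

\paragraph{Algorithm Description.}
Draw $U$ uniformly from $[0,1)$. The {\em thresholds} are the numbers
$(9/7)^{j+U}$ for $j\in\mathbb{Z}$. Until $t$ is reached, let $\tau$ be the
smallest threshold with $\tau\geq d(s,t)$, and run $\Phase(\tau,2\tau/9)$.

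In such a phase, $\rho=7\tau/9$ is the preceding threshold. So $d(s,t)>\rho$, as
required, and $\varphi=13\tau/9$. The thresholds used are strictly increasing.
Each phase starts with $d(s,t)\leq\tau$, so it finds a fault or reaches $t$.
Hence there are at most $k+1$ phases, and the running time is polynomial.

\subsection{Charges in a phase that may fail}

Consider any phase, with parameters $\tau$, $r$ and $\rho$. For a fault $e$ with
$\rho<\ell(e)\leq\tau$, fix a shortest $s-u_e$ path in $G\setminus F$. Let $a_e$
be its first vertex at distance more than $\rho$ from $s$.

\begin{claim}
\label{cl:ae}
At all times in the phase, $L(a_e)\leq\ell(e)+h(u_e)$. If $e$ is the first fault
of a lone launch, then $a_e$ is a terminal when this launch begins.
\end{claim}
\Proof
Let $D=\dist(s,a_e,G\setminus F)>\rho$. The predecessor of $a_e$ on the fixed
path is always exposed, so $L(a_e)\leq D+h(a_e)$. Also
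$h(a_e)\leq\ell(e)-D+h(u_e)$. This gives the first statement.

Suppose a lone launch with a route of length $L\leq\tau$ is stopped by $e$ at
$x$. Then $\ell(e)\leq L-h(x)$. Also $h(u_e)\leq h(x)$, because $e$ is the first
edge of a shortest $x-t$ path. So $\ell(e)+h(u_e)\leq\tau$. Therefore
$L(a_e)\leq\tau$ and $h(a_e)\leq\tau-D<r$.
\QED

Call $e$ {\em unlucky} in the phase if the decisive split for $(e,a_e)$ takes
place and has a bad outcome. This has probability at most $1/2$, whatever
happened before the phase. Define {\em modified charges} by making two changes to
those of Lemma~\ref{lem:charges}.
\begin{description}
\item{(M1)} The first fault $e$ of an outer launch is charged $2\ell(e)+2r$.
\item{(M2)} The first fault $e$ of a lone launch is charged $2\tau$ if it is
unlucky, and $2\ell(e)$ otherwise.
\end{description}

\begin{lemma}
\label{lem:modified}
The cost of the phase is at most the sum of the modified charges, plus $\tau+r$
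if $t$ is reached, minus a random variable $Z$ with $\Exp[Z]=0$.
\end{lemma}
\Proof
The {\em stake} of a split is $2(\tau-L)$, where $L$ is the length of the route
of the best terminal used in that split. By Obs.~\ref{obs:basic}(b), it lies in
$[0,2r)$. Let $Z$ be the sum of the stakes of the splits that showed heads, minus
the sum of the stakes of those that showed tails. Each stake is determined before
its coin is flipped, and there are at most $|E|$ splits. So $\Exp[Z]=0$.

Suppose a split shows heads. Then $X_m$ becomes first, its best terminal is the
same vertex $a$, and there is no bridge between $a$ and $z_m$. So the next step
is $\Launch(a)$, along the same route. We show that this launch can pay the stake
on top of its cost. If it is paired, stray or lone, this is stated in
Lemma~\ref{lem:charges}. If it is outer, the stake is covered by the extra $2r$
in (M1). If it reaches $t$, then its cost plus the stake exceeds its charges by
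at most $L+2(\tau-L)\leq\tau+r$.

It remains to show that the stakes of the splits that showed tails cover the
charges lowered by (M2). Let $e$ be the first fault of a lone launch, found at
$x$, and suppose that $e$ is not unlucky. By Cl.~\ref{cl:ae} and
Lemma~\ref{lem:race}, the decisive split for $(e,a_e)$ made $e$ a gate and showed
tails. Let $h^\circ$ denote the heights at that split, and let $2(\tau-L)$ be its
stake. At that time $a_e$ was a terminal of the section being split. So the
choice of the best terminal and Cl.~\ref{cl:ae} give
$L\leq\ell(e)+h^\circ(u_e)$. When $e$ is found,
$h(x)\geq h(u_e)\geq h^\circ(u_e)$. Hence the original charge of $e$ satisfies
$$2(\tau-h(x)) ~\leq~ 2\ell(e)+2(\tau-L),$$
and the stake of this split covers the difference.

Finally, each split is used in this way at most once. Let $X$ be the section that
was split, and let $e=q_i$ be the first of its new gates that is found and uses
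the stake. At that moment $a_e\in X$ is a terminal, so some part of $X$ is still
in the list, and the launch starts in $X$. It reaches $q_i$, so it starts in
$X_i\cup\cdots\cup X_m$. As the coin showed tails, $X_0,\ldots,X_{i-1}$ contain no
terminals. Once $q_i$ is found, $X_i,\ldots,X_m$ leave the ball by
(\ref{eq:gate}). So no terminals remain in $X$. By Cl.~\ref{cl:ae}, no fault $e'$
with $a_{e'}\in X$ is the first fault of a later lone launch in this phase.
\QED

\subsection{Averaging over the shift}

Scale the weights so that $\OPT=1$, and let $\sigma$ be the largest threshold
below $1$. Then $\sigma$ has density $1/(\lambda\sigma)$ on $[7/9,1)$, where
$\lambda=\ln(9/7)$. Since $d(s,t)\leq1$ at all times, no threshold larger than
$9\sigma/7$ is used, and a phase with that threshold ends at $t$.

\begin{lemma}
\label{lem:perfault}
Given $\sigma$, the expected cost of the strategy is at most
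$9\sigma/7+\sum_{e\in F}f(\ell(e),\sigma)$, where
$$f(\ell,\sigma) ~=~
\begin{cases}
13\sigma/7, & \text{if } \sigma<\ell,\\
\sigma+\ell, & \text{if } \ell\leq\sigma<9\ell/7,\\
\max\{14\sigma/9,~2\ell+4\sigma/9\}, & \text{if } \sigma\geq9\ell/7.
\end{cases}$$
\end{lemma}
\Proof
Call the phase with threshold $9\sigma/7$ {\em final}, the phase with threshold
$\sigma$ {\em critical}, and all phases with smaller thresholds {\em early}.
Some of them may not be executed. Use the modified charges in the critical phase
and the original charges in all others. By Lemmas \ref{lem:charges} and
\ref{lem:modified}, the expected cost is at most the expected sum of the charges
plus $\max\{9\sigma/7,\,11\sigma/9\}=9\sigma/7$.

A fault $e$ is charged only in the phase in which it is found. Write
$\ell=\ell(e)$. In a phase whose threshold is smaller than $\ell$, only (C1) and
(C4) can apply to $e$, so it is charged at most $\min\{\varphi,2\ell\}$. In the
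final phase, $\rho=\sigma$ and $\varphi=13\sigma/7$.

Case 1: $\sigma<\ell$. If $e$ is found before the final phase, it is charged at
most $13\sigma/9$. Otherwise, its expected charge is at most $13\sigma/7$ by
Lemma~\ref{lem:final}.

Case 2: $7\sigma/9<\ell\leq\sigma$. In an early phase the threshold is below
$\ell$, so $e$ is charged at most $2\ell$. The same bound holds in the final
phase, by Lemma~\ref{lem:final}. In the critical phase $\ell>\rho$, so (M1) does
not apply. There $e$ is charged at most $2\ell$, unless it is unlucky, in which
case it is charged at most $2\sigma$. So its expected charge is at most
$2\ell+\frac12(2\sigma-2\ell)=\sigma+\ell$.

Case 3: $\ell\leq7\sigma/9$. In an early phase, $e$ is charged at most twice the
threshold, which is at most $14\sigma/9$. In the critical phase $\ell\leq\rho$, so
$e$ is not the first fault of a lone launch, and it is charged at most
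$2\ell+2r=2\ell+4\sigma/9$. In the final phase it is charged at most $2\ell$.
\QED

\begin{claim}
\label{cl:integral}
For every $\ell\geq0$,
$$\Exp_\sigma[f(\ell,\sigma)] ~\leq~ \frac{\exp(-1/7)-4/9}{\ln(9/7)} ~<~ 1.681 .$$
\end{claim}
\Proof
Let $I(\ell)=\lambda\cdot\Exp_\sigma[f(\ell,\sigma)]
=\int_{7/9}^1f(\ell,\sigma)\,d\sigma/\sigma$. We use the fact that the maximum of
$c\ell+\ell\ln(1/\ell)$ over $\ell>0$ is $\exp(c-1)$.

For $7/9\leq\ell\leq1$,
$$I(\ell) ~=~ \int_{7/9}^{\ell}\frac{13}{7}\,d\sigma
+\int_{\ell}^{1}\Bigl(1+\frac{\ell}{\sigma}\Bigr)d\sigma
~=~ \frac{6\ell}{7}+\ell\ln\frac1\ell-\frac49
~\leq~ \exp(-1/7)-\frac49 .$$
For $\ell>1$ we have $I(\ell)=I(1)$.
For $49/81\leq\ell<7/9$, the maximum in the definition of $f$ is attained by its
second term, since $\ell\geq5\sigma/9$. Hence
\begin{eqnarray*}
I(\ell) &=& \int_{7/9}^{9\ell/7}\Bigl(1+\frac{\ell}{\sigma}\Bigr)d\sigma
+\int_{9\ell/7}^{1}\Bigl(\frac49+\frac{2\ell}{\sigma}\Bigr)d\sigma\\
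&=& \frac{5\ell}{7}+\ell\ln\frac1\ell-\frac13
~\leq~ \exp(-2/7)-\frac13 .
\end{eqnarray*}
For $\ell<49/81$, only the third case of $f$ occurs, so
$I(\ell)\leq I(49/81)$. Finally,
$\exp(-2/7)-1/3=0.41814\ldots$ is smaller than
$\exp(-1/7)-4/9=0.42243\ldots$, and $\lambda=0.251314\ldots$, so the quotient is
$1.6808\ldots$.
\QED

\par\noindent{\bf Proof of Thm.~\ref{thm:main}:~}
The values $\ell(e)$ do not depend on $U$, and
$\Exp[9\sigma/7]=2/(7\lambda)<1.137$. By Lemma~\ref{lem:perfault} and
Cl.~\ref{cl:integral}, the expected cost is at most
$(1.681|F|+1.137)\cdot\OPT$.

It is not necessary to sample a real number. For each $\ell$, the function
$f(\ell,\cdot)$ is bounded by $2$ on $[7/9,1)$ and has at most three monotone
pieces. So replacing the distribution of $(9/7)^U$ by a sufficiently fine
approximation on finitely many rationals changes the above expectations by an
arbitrarily small amount, uniformly in $\ell$ and $\OPT$. Both numerical bounds
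are strict, so they remain valid.
\QED

\end{document}
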